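\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the wavelet scaling limit of free lattice fields}
\author{Claude}
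\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morinelli, Morsella, Stottmeister and Tanimoto proved that the ground states of free lattice scalar fields, renormalized with a Daubechies scaling function of order $K\ge6$, have the massive continuum free field as their scaling limit. We give a short proof of this theorem, including the identification of the local algebras and the convergence of the dynamics. It rests on the fact that the wavelet embedding of a lattice commutes with lattice translations. The proof applies to every compactly supported orthonormal scaling function in $H^{1/2}$, hence to all $K\ge2$, and this regularity is necessary. A separate argument recovers the infinite volume limit in every dimension.
\end{abstract}

\section{Introduction}

In its operator-algebraic form, the Wilson--Kadanoff renormalization group embeds the observables of a coarse lattice into those of a finer one. A continuum theory is obtained by restricting the ground states of finer and finer lattices to these subalgebras and passing to the limit. Morinelli, Morsella, Stottmeister and Tanimoto \cite{MMST,SMMT} built such embeddings for scalar fields from the scaling functions of Daubechies \cite{Dau}. Their main theorem \cite[Theorem 4.11]{MMST} says that, for order $K\ge6$, the limit of the free lattice ground states defines a time-zero net which is unitarily equivalent to that of the massive free field on the torus.\footnote{Statement numbers refer to the arXiv version of \cite{MMST}.}

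Their proof has two technical steps. To show that the states converge, they write them in terms of finite products of the low-pass filter and estimate these products uniformly in the number of factors \cite[Lemma 4.2]{MMST}. To identify the local algebras, they apply a convergence theorem for wavelet expansions in Besov spaces, and then localize by partitions of unity \cite[Lemma 4.6, Theorem 4.7]{MMST}. The second step is the source of the condition $K\ge6$. The letter \cite{SMMT} points to $H^{1/2}$ as the relevant regularity and describes the outcome for $K\ge2$, but refers to \cite{MMST} for proofs. The scheme was later carried over to fermions \cite{OS}, and convergence of dynamics on inductive systems was studied abstractly in \cite{LSW}. We know of no other proof of the scalar theorem.

In this paper, we replace the first step by an exact identity and the second by a convolution argument. We use no statement of \cite{MMST}, only its definitions. The ingredients have the following origins. The embedding of the lattice fields into the continuum is that of \cite{MMST}. Its Fourier form, which lies behind our identity, is used there for the dynamics \cite[Proposition 4.8]{MMST}, and by Nakamura and Tadano for discrete Schr\"odinger operators \cite[Lemma 2.1]{NT}. Our observation is that it settles the convergence of the states as well. The density argument is a local Sobolev version of an idea of de~Boor, DeVore and Ron \cite{BDR}: the closed union of a multiresolution analysis is translation invariant.

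\subsection*{Summary of the argument and results}

Let $R^N_\infty$ be the isometry that replaces each site of the $N$-th lattice by the rescaled scaling function located there. It commutes with lattice translations. It therefore intertwines the lattice dispersion relation $\gamma_N$ with the \emph{same finite difference operator acting on continuum functions}. Consequently, all renormalized states of a given lattice observable are expressed by one fixed pair of continuum functions $(f,g)$:
\[
\omega^{(N)}_M(W_N(\xi))=\exp\Big(-\tfrac14\big\|\gamma_{N+M}^{-1/2}f\big\|^2-\tfrac14\big\|\gamma_{N+M}^{1/2}\,g\big\|^2\Big),\qquad (f,g)=R^N_\infty\xi .
\]
The low-pass filter has disappeared, and the limit $M\to\infty$ follows from $|\sin s|\le|s|$ and dominated convergence. The same holds for the dynamics. As for the local algebras, every dyadic translate of a scaling function is a finite combination of finer ones. Their closed span thus contains all translates, and hence convolutions with an approximate identity.

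For every compactly supported orthonormal scaling function in $H^{1/2}$, we obtain:
\begin{itemize}
\item[(1)] the scaling limit exists, and its local algebras are those of the continuum free field;
\item[(2)] the lattice translations and dynamics yield the continuum spacetime translations;
\item[(3)] the infinite volume limit exists, and it is locally unitarily equivalent to the theory in finite volume.
\end{itemize}
Items (1) and (2) form Theorem \ref{thm:main}, which contains the main theorem of \cite{MMST}. Item (3) is a further result of that paper, and is not needed for the first two.

Section \ref{sec:pre} recalls the continuum free field, and Section \ref{sec:lat} the lattice fields and scaling maps. Sections \ref{sec:embed}--\ref{sec:dyn} prove the main theorem, and Section \ref{sec:vol} treats the infinite volume limit. Section \ref{sec:out} comments on the scope of the method.

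\section{Preliminaries}\label{sec:pre}

\subsection{Weyl algebras}

The Weyl algebra of a real vector space with a nondegenerate symplectic form $\sigma$ is the $C^*$-algebra generated by unitaries satisfying
\[
W(\xi)W(\xi')=e^{-\frac i2\sigma(\xi,\xi')}W(\xi+\xi').
\]
We use two standard facts \cite[Section 5.2]{BR}.
\begin{itemize}
\item[(W1)] The $W(\xi)$ span a norm-dense subspace. Any family of unitaries with the same relations defines an injective $*$-homomorphism on the Weyl algebra.
\item[(W2)] For a complex Hilbert space with $\sigma=\mathrm{Im}\langle\cdot,\cdot\rangle$, the Weyl operators $W_F(u)$ on the bosonic Fock space act irreducibly and are strongly continuous in $u$. The vacuum expectation of $W_F(u)$ is $e^{-\|u\|^2/4}$. For a unitary $V$, the second quantization $\Gamma(V)$ fixes the vacuum and conjugates $W_F(u)$ to $W_F(Vu)$.
\end{itemize}

\subsection{The continuum free field}\label{sec:free}

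Fix $d\ge1$ and $m,L>0$. Let $X$ be either the torus $\TT=\RR^d/2L\ZZ^d$ or $\RR^d$. Until Section \ref{sec:vol}, only the torus is used. We write $\|\cdot\|$ for the $L^2$-norm, $T_af=f(\cdot-a)$, and $\hat f(k)=\int f(x)e^{-ikx}dx$. Let $\gamma$ be the Fourier multiplier
\[
\gamma(k)=(m^2+|k|^2)^{1/2},
\]
and let $H^s(X)$ be the real Sobolev space with norm $\|\gamma^sf\|$. Put $\fh_X=H^{-1/2}(X)\oplus H^{1/2}(X)$, with norm $\|\cdot\|_X$. The map
\[
\kappa(q,p)=\gamma^{-1/2}q+i\gamma^{1/2}p
\]
is a real-linear isometry of $\fh_X$ onto the complex space $L^2(X)$. It pulls back $\mathrm{Im}\langle\cdot,\cdot\rangle$ to
\begin{equation}\label{eq:sigma}
\sigma((q,p),(q',p'))=\langle q,p'\rangle-\langle p,q'\rangle .
\end{equation}
On the Fock space $\fF_X$ over $L^2(X)$, with vacuum vector $\Omega_X$ and vacuum state $\omega_X$, define
\[
W_X(\xi)=W_F(\kappa\xi),\qquad U_X(a,t)=\Gamma(T_ae^{it\gamma}),\qquad
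\cA_X(S)=\{W_X(q,p):q,p\in C_c^\infty(S)\}''
\]
for open $S\subset X$. Test functions are always real. Then $\omega_X(W_X(\xi))=e^{-\|\xi\|_X^2/4}$ and $\Ad U_X(a,t)(W_X(\xi))=W_X(T_a\tau_t\xi)$, where
\begin{equation}\label{eq:tau}
\tau_t(q,p)=\big(\cos(t\gamma)q-\gamma\sin(t\gamma)p,\ \ \gamma^{-1}\sin(t\gamma)q+\cos(t\gamma)p\big).
\end{equation}

The triple $(\cA_X,U_X,\Omega_X)$ is a \emph{continuum time-zero net} in the sense of \cite[Section 2.4]{MMST}, with propagation speed $1$. This means the following.
\begin{itemize}
\item $S\mapsto\cA_X(S)$ is increasing, and $\Ad U_X(a,0)(\cA_X(S))=\cA_X(S+a)$.
\item $U_X$ is strongly continuous and fixes $\Omega_X$, and $U_X(0,t)$ has a positive generator.
\item $\Ad U_X(0,t)(\cA_X(S_1))$ commutes with $\cA_X(S_2)$ if $\dist(S_1,S_2)>|t|$.
\end{itemize}
The first two properties hold by construction. The third holds because $\tau_t$ is the Klein--Gordon flow, which enlarges supports by at most $|t|$.

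\section{Lattice fields and wavelet scaling maps}\label{sec:lat}

\subsection{Free fields on the lattices}

Let $L$ be an integer multiple of $\vep>0$. For $N\in\NN_0$, put $\vep_N=2^{-N}\vep$ and $\Lambda_N=\vep_N\ZZ^d/2L\ZZ^d\subset\TT$. Points of $\bigcup_N\Lambda_N$ are called \emph{dyadic}. Let $\ell^2_N$ be the space of real functions on $\Lambda_N$ with $\langle q,p\rangle=\vep_N^d\sum_xq(x)p(x)$, and let $\delta_x$ be the indicator function of the site $x$. The lattice algebra $\cW_N$ is the Weyl algebra of $\fh_N=\ell^2_N\oplus\ell^2_N$ with the form \eqref{eq:sigma}. Its generators are denoted by $W_N(\xi)$. Operators on functions act on pairs componentwise.

The lattice mass parameters $\mu_N>\sqrt{2d}$ are subject to the renormalization condition
\begin{equation}\label{eq:ren}
m_N^2:=\vep_N^{-2}(\mu_N^2-2d)\longrightarrow m^2 .
\end{equation}
The free lattice Hamiltonian is $\frac12\langle\Pi,\Pi\rangle+\frac12\langle\Phi,\gamma_N^2\Phi\rangle$, where $\gamma_N$ is the positive square root of
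\begin{equation}\label{eq:gammaN}
\gamma_N^2=m_N^2+\vep_N^{-2}\sum_{j=1}^d\big(2-T_{\vep_Ne_j}-T_{-\vep_Ne_j}\big).
\end{equation}
Its ground state and its dynamics are
\begin{equation}\label{eq:ground}
\omega^{(N)}_0(W_N(q,p))=e^{-\frac14\|\gamma_N^{-1/2}q\|^2-\frac14\|\gamma_N^{1/2}p\|^2},\qquad
\eta^{(N)}_t(W_N(\xi))=W_N(\tau^{(N)}_t\xi),
\end{equation}
where $\tau_t^{(N)}$ is \eqref{eq:tau} with $\gamma_N$ in place of $\gamma$. The lattice translation by $a\in\Lambda_N$ is the automorphism $W_N(\xi)\mapsto W_N(T_a\xi)$.

\subsection{Scaling maps and local algebras}

By a \emph{scaling function} we mean a real $\phi\in L^2(\RR^d)$, supported in $[0,\rho]^d$ for some $\rho\in\NN$, which has orthonormal integer translates and satisfies
\[
\int\phi(y)\,dy=1,\qquad \phi(y)=2^{d/2}\sum_{n\in\{0,\dots,\rho\}^d}h_n\,\phi(2y-n),\qquad h_n\in\RR .
\]
(Our $\rho$ is the $r_{\max}$ of \cite{MMST}.) For \emph{any} $x\in\TT$, let $\phi_{N,x}\in L^2(\TT)$ be the periodization of $y\mapsto\phi((y-x)/\vep_N)$. It is supported in the closed cube $I_{N,x}=x+[0,\vep_N\rho]^d$, and
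\begin{equation}\label{eq:refine}
\phi_{N,x}=2^{d/2}\sum_nh_n\,\phi_{N+1,\,x+\vep_{N+1}n},\qquad I_{N+1,\,x+\vep_{N+1}n}\subset I_{N,x}.
\end{equation}
Define linear maps $R^N_{N+1}:\ell^2_N\to\ell^2_{N+1}$ and $R^N_\infty:\ell^2_N\to L^2(\TT)$ by
\[
R^N_{N+1}\delta_x=2^{d/2}\sum_nh_n\,\delta_{x+\vep_{N+1}n},\qquad R^N_\infty\delta_x=\phi_{N,x},
\]
and put $R^N_{N'}=R^{N'-1}_{N'}\cdots R^N_{N+1}$. For $x,x'\in\Lambda_N$, orthonormality gives $\langle\phi_{N,x},\phi_{N,x'}\rangle=\vep_N^d\delta_{x,x'}$, so $R^N_\infty$ is an isometry. From \eqref{eq:refine} and $T_a\phi_{N,x}=\phi_{N,x+a}$ we get
\begin{equation}\label{eq:R}
R^{N'}_\infty R^N_{N'}=R^N_\infty,\qquad R^N_\infty T_a=T_aR^N_\infty\quad(a\in\Lambda_N).
\end{equation}
In particular, $R^N_{N'}$ is an isometry, and so it is symplectic on pairs.

By (W1), there are injective $*$-homomorphisms $\alpha^N_{N'}(W_N(\xi))=W_{N'}(R^N_{N'}\xi)$, the \emph{scaling maps}. Let $\cW_\infty$ be their inductive limit. We use them to identify $\cW_N\subset\cW_{N'}\subset\cW_\infty$. For open $S\subset\TT$, the local algebra $\cW_\infty(S)$ is the $C^*$-algebra generated by the $W_N(\xi)$ with $N\in\NN_0$ and $\xi$ supported in
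\[
\Lambda_N(S)=\{x\in\Lambda_N:I_{N,x}\subset S\}.
\]
The \emph{renormalized states} on $\cW_N$ are $\omega^{(N)}_M=\omega^{(N+M)}_0\circ\alpha^N_{N+M}$. A state on $\cW_\infty$ is their \emph{scaling limit} if, for every $N$, its restriction to $\cW_N$ is the weak$^*$ limit of $\omega_M^{(N)}$ as $M\to\infty$.

\subsection{The Daubechies scaling functions}

For $K\in\NN$, the Daubechies function ${}_K\phi$ is a scaling function on $\RR$ with $\rho=2K-1$. By its construction \cite[Section 6.1]{Dau}, it satisfies ${}_K\hat\phi(2s)=m_0(s)\,{}_K\hat\phi(s)$, where
\[
|m_0(s)|^2=\cos^{2K}(s/2)\sum_{j=0}^{K-1}\binom{K-1+j}{j}\sin^{2j}(s/2).
\]
Its tensor power ${}_K\phi^{\otimes d}$ is a scaling function on $\RR^d$. The only further property we need is classical \cite[Section 7.1]{Dau}, and we include the standard proof.

\begin{lemma}\label{lem:daub}
If $K\ge2$, then ${}_K\phi^{\otimes d}\in H^{1/2}(\RR^d)$.
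\end{lemma}

\begin{proof}
As $1+|k|\le\prod_j(1+|k_j|)$, we may take $d=1$. The sum in $|m_0|^2$ is at most $B=\binom{2K-1}{K}$. For $K\ge2$ we have $B<4^{K-1}$, because $B$ occurs twice among the $2K\ge4$ binomial coefficients that add up to $2^{2K-1}$. Iterate the relation for the bounded function ${}_K\hat\phi$ and use $\sin2s=2\sin s\cos s$. For $2^{n-1}\pi\le|s|\le2^n\pi$, this gives
\[
|{}_K\hat\phi(s)|^2\le CB^n\prod_{j=1}^n\cos^{2K}(2^{-j-1}s)
=CB^n\Big(\frac{\sin(s/2)}{2^n\sin(2^{-n-1}s)}\Big)^{2K}\le C\,2^KB^n4^{-Kn}.
\]
So this shell contributes $O((B/4^{K-1})^n)$ to $\int(1+|s|)|{}_K\hat\phi(s)|^2ds$, which is summable in $n$.
\end{proof}

\section{The continuum limit of the lattice vacua}\label{sec:limit}

From now on, $\phi$ is any scaling function in $H^{1/2}(\RR^d)$, and \eqref{eq:ren} holds. Since $\phi$ has compact support, the periodizations $\phi_{N,x}$ lie in $H^{1/2}(\TT)$.

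\subsection{The lattice theory inside the continuum}\label{sec:embed}

The maps $R^N_\infty:\fh_N\to H^{1/2}(\TT)\oplus H^{1/2}(\TT)\subset\fh_\TT$ are symplectic, and they are compatible by \eqref{eq:R}. Hence (W1) gives an injective representation $\beta$ of $\cW_\infty$ on $\fF_\TT$ with
\[
\beta(W_N(\xi))=W_\TT(R^N_\infty\xi).
\]

Formula \eqref{eq:gammaN} also defines a bounded positive operator on $L^2(\TT)$, whose square root we again call $\gamma_N$. It is the Fourier multiplier given by
\[
\gamma_N(k)^2=m_N^2+\sum_{j=1}^d4\vep_N^{-2}\sin^2(\vep_Nk_j/2),\qquad k\in\tfrac\pi L\ZZ^d .
\]

\begin{lemma}\label{lem:key}
\begin{itemize}
\item[(a)] $R^N_\infty F(\gamma_N)=F(\gamma_N)R^N_\infty$ for every continuous $F:(0,\infty)\to\RR$.
\item[(b)] $\gamma_N(k)\to\gamma(k)$ for each $k$, and $c\le\gamma_N(k)\le C\gamma(k)$ with $c,C>0$ independent of $N$ and $k$.
\item[(c)] If $b_N,b$ are Fourier multipliers with $b_N(k)\to b(k)$ for each $k$ and $|b_N|\le C'\gamma^{1/2}$, then $\|b_Nf-bf\|\to0$ for every $f\in H^{1/2}(\TT)$.
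\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:gammaN} and \eqref{eq:R}, $R^N_\infty$ intertwines the two operators $\gamma_N^2$, hence all polynomials in them. Both have spectrum in a compact subinterval of $(0,\infty)$, so the claim follows by polynomial approximation.

(b) This follows from \eqref{eq:ren} and $m_N^2\le\gamma_N(k)^2\le m_N^2+|k|^2$, since all $m_N$ and $m$ are positive.

(c) Apply dominated convergence, with the summable majorant $4C'^2\gamma(k)|\hat f(k)|^2$.
\end{proof}

\subsection{Convergence of the ground states}

\begin{proposition}\label{prop:states}
The scaling limit exists and equals $\omega_\TT\circ\beta$.
\end{proposition}

\begin{proof}
Let $(q,p)\in\fh_N$, $(f,g)=R^N_\infty(q,p)$ and $N'=N+M$. Applying the isometry $R^{N'}_\infty$, Lemma \ref{lem:key}(a) and \eqref{eq:R}, we find
\[
\big\|\gamma_{N'}^{-1/2}R^N_{N'}q\big\|=\big\|\gamma_{N'}^{-1/2}f\big\|,\qquad
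\big\|\gamma_{N'}^{1/2}R^N_{N'}p\big\|=\big\|\gamma_{N'}^{1/2}g\big\| .
\]
Therefore, by \eqref{eq:ground},
\begin{equation}\label{eq:exact}
\omega^{(N)}_M(W_N(q,p))=e^{-\frac14\|\gamma_{N'}^{-1/2}f\|^2-\frac14\|\gamma_{N'}^{1/2}g\|^2}.
\end{equation}
By Lemma \ref{lem:key}(b), part (c) applies to the multipliers $\gamma_{N'}^{\pm1/2}$. So \eqref{eq:exact} converges to $e^{-\|(f,g)\|_\TT^2/4}=\omega_\TT(\beta(W_N(q,p)))$. States have norm one, and the convergence extends to $\cW_N$ by (W1).
\end{proof}

\subsection{Density of the local lattice observables}

\begin{proposition}\label{prop:density}
For every open $S\subset\TT$, we have $\beta(\cW_\infty(S))''=\cA_\TT(S)$.
\end{proposition}

\begin{proof}
Let $D$ be the real span of the $\phi_{N,x}$ with $N\in\NN_0$ and $x\in\Lambda_N(S)$. Then $\beta(\cW_\infty(S))''$ is generated by the $W_\TT(q,p)$ with $q,p\in D$. By (W2), it suffices to show that $D$ and $C_c^\infty(S)$ have the same closure in $H^{1/2}(\TT)$. Each element of $D$ has compact support in $S$, so it is the limit of its mollifications in $C_c^\infty(S)$.

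For the converse, consider the open set $G_N=\{a\in\TT:I_{N,a}\subset S\}$. If $a\in G_N$ is dyadic, choose $N'\ge N$ with $a\in\Lambda_{N'}$. Iterating \eqref{eq:refine} expresses $\phi_{N,a}$ as a combination of functions $\phi_{N',y}$ with $y\in\Lambda_{N'}$ and $I_{N',y}\subset I_{N,a}\subset S$. Thus $\phi_{N,a}\in D$. Dyadic points are dense and translations are continuous in $H^{1/2}(\TT)$, so $\phi_{N,a}\in\overline D$ for all $a\in G_N$.

Now let $f\in C_c^\infty(S)$. For large $N$ we have $\supp f\subset G_N$, and therefore
\[
f_N:=\vep_N^{-d}\int_\TT f(a)\,\phi_{N,a}\,da\in\overline D,\qquad \hat f_N(k)=\hat\phi(\vep_Nk)\hat f(k).
\]
As $\hat\phi$ is bounded and continuous with $\hat\phi(0)=1$, we get $f_N\to f$ in $H^{1/2}(\TT)$.
\end{proof}

\subsection{Convergence of the dynamics and the main theorem}\label{sec:dyn}

\begin{proposition}\label{prop:dyn}
For $A\in\cW_N$, the operators $\beta(\eta^{(N')}_t(A))$ converge strongly to $\Ad U_\TT(0,t)(\beta(A))$ as $N'\to\infty$, uniformly for $t$ in compact sets.
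\end{proposition}

\begin{proof}
All the maps involved are contractions, so by (W1) we may take $A=W_N(\xi)$. The claimed limit is strongly continuous in $t$. Hence it suffices to prove convergence along an arbitrary convergent sequence of times $t_{N'}\to t$.

Put $(f,g)=R^N_\infty\xi$. By Lemma \ref{lem:key}(a) and \eqref{eq:R}, we have $\beta(\eta_s^{(N')}(A))=W_\TT(\tau^{(N')}_s(f,g))$, where $\tau_s^{(N')}$ now acts on continuum functions. Explicitly,
\begin{align*}
\kappa\,\tau^{(N')}_s(f,g)={}&\gamma^{-1/2}\cos(s\gamma_{N'})f-\gamma^{-1/2}\gamma_{N'}\sin(s\gamma_{N'})g\\
&+i\gamma^{1/2}\gamma_{N'}^{-1}\sin(s\gamma_{N'})f+i\gamma^{1/2}\cos(s\gamma_{N'})g .
\end{align*}
Set $s=t_{N'}$. By Lemma \ref{lem:key}(b) and $\gamma\ge m$, the four multipliers are bounded by a fixed multiple of $\gamma^{1/2}$, and they converge pointwise to those of $\kappa\tau_t$. Lemma \ref{lem:key}(c) and (W2) complete the proof.
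\end{proof}

We collect the three propositions into the main theorem.

\begin{theorem}\label{thm:main}
Let $\phi\in H^{1/2}(\RR^d)$ be a scaling function, for example ${}_K\phi^{\otimes d}$ with $K\ge2$, and assume \eqref{eq:ren}. Then the renormalized ground states have a scaling limit on $\cW_\infty$. Let $(\pi,\cH,\Omega)$ be its GNS triple, and put $\cA(S)=\pi(\cW_\infty(S))''$.
\begin{itemize}
\item[(i)] There is a unique strongly continuous unitary representation $U$ of $\TT\times\RR$ on $\cH$ that fixes $\Omega$ and has the following two properties. For $a\in\Lambda_N$, $U(a,0)$ implements the lattice translation by $a$ on $\pi(\cW_N)$. For $A\in\cW_N$,
\[
\pi(\eta^{(N')}_t(A))\longrightarrow U(0,t)\pi(A)U(0,t)^*\qquad(N'\to\infty)
\]
strongly and uniformly for $t$ in compact sets.
\item[(ii)] $(\cA,U,\Omega)$ is a continuum time-zero net with propagation speed $1$. It is unitarily equivalent to the net of the free field of mass $m$ on $\TT$: there is a unitary $V:\cH\to\fF_\TT$ with $V\pi(W_N(\xi))V^*=W_\TT(R^N_\infty\xi)$ and
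\[
V\Omega=\Omega_\TT,\qquad VU(a,t)V^*=U_\TT(a,t),\qquad V\cA(S)V^*=\cA_\TT(S)\quad\text{for all open }S\subset\TT .
\]
\end{itemize}
\end{theorem}

\begin{proof}
The Daubechies functions qualify by Lemma \ref{lem:daub}. The scaling limit is $\omega_\TT\circ\beta$ by Proposition \ref{prop:states}. Proposition \ref{prop:density} with $S=\TT$, the density of smooth pairs in $\fh_\TT$ and (W2) show that $\beta$ is irreducible. So $\Omega_\TT$ is cyclic, and $(\beta,\fF_\TT,\Omega_\TT)$ is a GNS triple of the scaling limit. This gives a unitary $V$ with $V\pi(\cdot)V^*=\beta$ and $V\Omega=\Omega_\TT$.

Put $U=V^*U_\TT V$. It has the properties in (i) by \eqref{eq:R} and Proposition \ref{prop:dyn}. These properties determine $U(a,t)\pi(A)\Omega$ for dyadic $a$, and hence $U$ by continuity. Finally, $V\cA(S)V^*=\cA_\TT(S)$ by Proposition \ref{prop:density}, and $V^*$ transports the net properties of Section \ref{sec:free} to $(\cA,U,\Omega)$.
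\end{proof}

\begin{remark}\label{rem:sharp}
The hypothesis $\phi\in H^{1/2}$ is necessary. Suppose it fails, as it does for the Haar function $K=1$. If $\vep_N\rho<2L$, then $\phi_{N,0}\notin H^{1/2}(\TT)$. The identity \eqref{eq:exact} uses no regularity, and Fatou's lemma gives $\omega_M^{(N)}(W_N(0,s\delta_0))\to0$ for every $s\ne0$. So $s\mapsto W_N(0,s\delta_0)$ is discontinuous in any limit state, and the lattice momentum has no self-adjoint counterpart in the limit.
\end{remark}

\subsection{Passing to infinite volume}\label{sec:vol}

For completeness, we also prove the infinite volume statements \cite[Proposition 4.18, Theorem 4.22]{MMST}. There, local equivalence is derived from a comparison of norms, trace-class estimates, the Araki--Yamagami criterion \cite{AY} and the type III property of the local factors; see \cite{Ver} for related results on curved spacetimes. We keep the first step of \cite{MMST}, that the two covariances differ by a smooth kernel. We then add classical Gaussian noise, a standard operation in quantum information theory \cite{HW}, to both vacua until they agree locally.

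Let $S$ be a nonempty open set with compact closure in $(-L,L)^d$. Let $\fk(S)$ be the space of pairs of real $H^{1/2}$-functions with compact support in $S$. It is a subspace of both $\fh_\TT$ and $\fh_{\RR^d}$, with the same symplectic form. Its Weyl algebra $\cW(S)$ thus has two representations $\pi_X(W(\xi))=W_X(\xi)$. The maps $R^N_\infty$ identify $\cW_\infty(S)$ with a subalgebra of $\cW(S)$ that does not depend on $L$, and $\pi_\TT$ restricts to $\beta$ on it.

\begin{lemma}\label{lem:kernel}
There are smooth even real functions $Q_\pm$ on $(-2L,2L)^d$, tending to zero uniformly on compact sets as $L\to\infty$, such that for $\xi=(q,p)\in\fk(S)$
\[
\|\xi\|_\TT^2-\|\xi\|_{\RR^d}^2=\iint\big[Q_-(x-y)q(x)q(y)+Q_+(x-y)p(x)p(y)\big]\,dx\,dy .
\]
\end{lemma}

\begin{proof}
We use the formulas
\[
\gamma^{-1}=\frac1{\sqrt\pi}\int_0^\infty e^{-t\gamma^2}\frac{dt}{t^{1/2}},\qquad
\gamma=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-t\gamma^2})\frac{dt}{t^{3/2}} .
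\]
The $L^2$-norm of $p$ is the same on both spaces, and the heat kernel of $\TT$ is the periodization of that of $\RR^d$. This gives the identity with $Q_\pm(z)=\sum_{n\in\ZZ^d\setminus\{0\}}P_\pm(z+2Ln)$, where
\[
P_\pm(w)=c_\pm\int_0^\infty t^{-1\mp1/2}(4\pi t)^{-d/2}e^{-tm^2-|w|^2/4t}\,dt,\qquad c_-=\tfrac1{\sqrt\pi},\quad c_+=-\tfrac1{2\sqrt\pi}.
\]
For $|w|\ge\delta>0$, we have $tm^2+|w|^2/4t\ge m|w|/2+tm^2/2+\delta^2/8t$. So $P_\pm$ and each of its derivatives is $O(e^{-m|w|/4})$ there. This justifies the interchange of sums and integrals, and gives both the smoothness and the limit.
\end{proof}

\begin{lemma}\label{lem:noise}
Let $\zeta_j\in\fh_X$ have dense span and satisfy $\sum_j\|\zeta_j\|_X<\infty$. Then $B(\fF_X)$ has a faithful normal state $\psi$ with
\[
\psi(W_X(\xi))=\exp\Big(-\tfrac14\|\xi\|_X^2-\tfrac14\sum_j\sigma(\zeta_j,\xi)^2\Big).
\]
\end{lemma}

\begin{proof}
Let $Z=\sum_j\theta_j\zeta_j$, where the $\theta_j$ are independent centered Gaussian variables of variance $\frac12$. The series converges absolutely, almost surely. The state
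\[
\psi(A)=\mathbb E\,\langle W_X(Z)\Omega_X,A\,W_X(Z)\Omega_X\rangle
\]
is normal, and the formula follows from $W_X(Z)^*W_X(\xi)W_X(Z)=e^{i\sigma(Z,\xi)}W_X(\xi)$.

Every open ball in $\fh_X$ contains $Z$ with positive probability. Indeed, it contains a finite sum $\sum_{j\le n}s_j\zeta_j$, where $n$ may be taken as large as we like. With positive probability, $\theta_j$ is close to $s_j$ for $j\le n$ and, independently, the tail of the series is small. Now $\psi(A^*A)=0$ implies $AW_X(Z)\Omega_X=0$ almost surely. By continuity, $AW_X(\zeta)\Omega_X=0$ for all $\zeta\in\fh_X$, and so $A=0$.
\end{proof}

\begin{theorem}\label{thm:vol}
On $\cW(S)$, and hence on $\cW_\infty(S)$, the states $\omega_\TT\circ\pi_\TT$ converge weak$^*$ to $\omega_{\RR^d}\circ\pi_{\RR^d}$ as $L\to\infty$. For each fixed $L$, the representations $\pi_\TT$ and $\pi_{\RR^d}$ are unitarily equivalent.
\end{theorem}

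\begin{proof}
The convergence follows from Lemma \ref{lem:kernel} and (W1). Now fix $L$, and choose $\chi\in C_c^\infty((-L,L)^d)$ equal to $1$ on $S$. Let $v_j$ enumerate, in order of increasing $|k|$, the pairs $(u,0)$ and $(0,u)$ with
\[
u(x)=\chi(x)\cos(kx)\quad\text{or}\quad u(x)=\chi(x)\sin(kx),\qquad k\in\tfrac\pi{2L}\ZZ^d .
\]
Multiply $Q_\pm$ by an even cutoff in $C_c^\infty((-2L,2L)^d)$ equal to $1$ on $S-S$, and expand in a cosine series of period $4L$. Lemma \ref{lem:kernel} and the addition formula for $\cos k(x-y)$ give
\[
\|\xi\|_\TT^2-\|\xi\|_{\RR^d}^2=\sum_jc_j\,\sigma(v_j,\xi)^2,\qquad\xi\in\fk(S).
\]
The $c_j$ are real and decay faster than any power of $j$, while $\|v_j\|_X$ grows at most polynomially. Put $a^\TT_j=|c_j|+2^{-j}$ and $a_j^{\RR^d}=a_j^\TT+c_j$. These numbers are positive, and
\begin{equation}\label{eq:common}
\|\xi\|_X^2+\sum_ja^X_j\,\sigma(v_j,\xi)^2\quad\text{is the same for }X=\TT\text{ and }X=\RR^d .
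\end{equation}

For any pair $\xi'$ of test functions on $X$, Fourier expansion shows that $\chi\xi'$ lies in the closed span of the $v_j$, and $(1-\chi)\xi'$ vanishes on $S$. So we can extend the vectors $(a_j^X)^{1/2}v_j$ to a sequence as in Lemma \ref{lem:noise} by adjoining pairs of test functions that vanish on $S$. The added pairs are $\sigma$-orthogonal to $\fk(S)$. By \eqref{eq:common}, the two resulting faithful normal states induce the same state on $\cW(S)$. The GNS representation of a faithful normal state is an isomorphism. Hence both algebras $\cM_X=\pi_X(\cW(S))''$ are isomorphic to the von Neumann algebra of this common state, and there is a $*$-isomorphism $\cM_\TT\to\cM_{\RR^d}$ sending $W_\TT(\xi)$ to $W_{\RR^d}(\xi)$.

Finally, choose a nonzero $u\in C_c^\infty((-L,L)^d\setminus\overline S)$. The operators $W_X(su,s'u)$, $s,s'\in\RR$, commute with $\cM_X$, and they generate a type I$_\infty$ factor by the Stone--von Neumann theorem. So $\cM_X'$ is properly infinite. An isomorphism between von Neumann algebras on separable Hilbert spaces with properly infinite commutants is implemented by a unitary \cite[Section V.3]{Tak}.
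\end{proof}

This unitary maps $\cA_\TT(S')$ onto $\cA_{\RR^d}(S')$ for every open $S'\subset S$. If the $|t|$-neighborhood of $S'$ lies in $S$, the two flows $\tau_t$ agree on test functions supported in $S'$, by finite propagation speed. So the unitary also identifies the algebras $\Ad U_X(0,t)(\cA_X(S'))$, and with them the local spacetime algebras that they generate.

\section{Outlook}\label{sec:out}

The lattice Hamiltonian entered the proof of Theorem \ref{thm:main} in only two ways: $\gamma_N^2$ is a real symmetric combination of lattice translations, and its symbol satisfies Lemma \ref{lem:key}(b). The theorem therefore holds, with the same limit, for every translation invariant discretization with these properties. We have not revisited the Lieb--Robinson estimates of \cite{MMST}, which offer a second route to locality and are not needed for the theorem. Interacting models are beyond the present method, since Lemma \ref{lem:key}(a) is a statement about the one-particle space.

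\end{document}
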